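\documentclass[11pt]{article}

\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SMP}{\ensuremath{\mathsf{SMP}}}
\newcommand{\adap}{\mathsf{adap}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\vX}{\mathbf{X}}

\title{Short Proofs of Adaptivity Gaps for\\ Stochastic Multi-Value Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we run a sequence of tests with independent random outcomes, and a monotone submodular function scores what we find. Bradac, Singla, and Zuzic proved that, under any prefix-closed constraint, choosing the tests adaptively gains at most a factor $2$ over fixing them in advance. They also proved that this factor is tight.

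We give a simpler proof of both halves. The upper bound is one pointwise inequality followed by a telescoping sum. The lower bound is a finite unweighted example in which an adaptive strategy gets $n$ and the best non-adaptive strategy gets exactly $(n+1)/2$. A short variant covers Bernoulli variables. The same method reproves their theorem on $k$-extendible systems and sharpens it: for unweighted rank functions, previously known to have a gap between $k$ and $2k$, the gap is exactly $k+1$.
\end{abstract}

\section{Introduction}

Suppose a survey team wants to record as many species as it can. Each site it visits yields a random sighting from a known distribution, and time and terrain limit the routes it can take. The team may revise its route after every sighting, or it may fix the route before leaving. How much does it lose by fixing the route?

This is an instance of \emph{stochastic probing}~\cite{GN13,GNS16}. An \emph{adaptive} strategy is a decision tree, possibly of exponential size, while a \emph{non-adaptive} strategy is a single sequence of probes. The worst ratio between their optimal values is the \emph{adaptivity gap}. For monotone submodular objectives and prefix-closed constraints, Gupta, Nagarajan, and Singla~\cite{GNS17} bounded the gap by $3$ for Bernoulli variables. Bradac, Singla, and Zuzic~\cite{BSZ19} then showed that it equals $2$, even in their more general model of \emph{stochastic multi-value probing} (\SMP).

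Their upper bound is an induction over subtrees and contractions of the objective. Their lower bound starts from an infinite weighted instance, whose truncation to a finite one takes an appendix of estimates. This suggests the following question.
\begin{quote}
\emph{Can the constant $2$ be read off directly, in both the upper and the lower bound?}
\end{quote}
We show that it can. Each direction takes a few lines, and neither uses any result of~\cite{BSZ19}.

\subsection{Overview of Results}

In \S\ref{sec:submod} we give a new proof of the main theorem of~\cite{BSZ19}.

\begin{restatable}{theorem}{submodMain}\label{thm:submod}
For non-negative monotone submodular functions and prefix-closed constraints, \SMP{} has adaptivity gap exactly $2$.
\end{restatable}

The second theorem of~\cite{BSZ19} concerns rank functions of $k$-extendible systems. It places the gap between $k$ and $2k$ in the unweighted case, and between $k$ and $32k\log_2 k$ in the weighted case. In \S\ref{sec:kext} our method gives a stronger statement.

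\begin{restatable}{theorem}{kMain}\label{thm:kext}
For rank functions of $k$-extendible systems and prefix-closed constraints, \SMP{} has adaptivity gap exactly $k+1$ in the unweighted case, and between $k+1$ and $2(k+1)\ln(2k)$ in the weighted case.
\end{restatable}

The lower bounds of $2$ and $k$ in~\cite{BSZ19} hold for Bernoulli instances, and we prove these too. We do not settle their question of whether the logarithm is necessary.

\subsection{Techniques and Challenges}

\noindent\textbf{Submodular Functions:}
Like~\cite{GNS16,GNS17,BSZ19}, we run the decision tree on virtual outcomes and then probe the resulting path for real. The difficulty is that the virtual and the true outcomes build up different sets, so their marginal values differ. In~\cite{BSZ19} this is repaired by contracting both outcomes at every node. The adaptive side is enlarged to a ``super-strategy,'' the non-adaptive side forfeits value, and an induction compares the two.

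We never contract a virtual outcome. Instead we measure each one against the \emph{true} outcomes that precede it. Against that set, a virtual and a true outcome have the same expected marginal value, and the true marginal values telescope. The inequality that allows this comes from the classical analysis of the greedy algorithm~\cite{FNW78}.

For the lower bound, the instance of~\cite{BSZ19} uses geometric weights to make all non-adaptive strategies equally good. We get this from symmetry. In our instance an adaptive strategy samples colors without replacement, while a non-adaptive strategy has to guess the order in which they will be drawn. There are no weights, no recurrences, and nothing to truncate.

\medskip
\noindent\textbf{Rank Functions:}
We follow~\cite{BSZ19} in running a greedy procedure from root to leaf, but we feed it only the true outcomes. The losses $k$ and $1$ then add, where before the losses $k$ and $2$ multiplied. For weights, we keep their idea that weights far apart barely interfere. One exchange step and one integral replace the weight classes, buckets, and odd--even split.

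\subsection{Further Related Work}

Under a matroid constraint the gap is $e/(e-1)$~\cite{AN16}. The induction of~\cite{BSZ19} has been carried over to submodular norms by Patton, Russo, and Singla~\cite{PRS23}. The virtual and true outcomes form \emph{tangent sequences} in the sense of decoupling theory~\cite{dlPG99}, where Lemma~\ref{lem:swap} is a standard observation. Kesselheim, Molinaro, and Singla~\cite{KMS24} analyze the same pair of sequences for $p$-supermodular norms. Udwani~\cite{Udw24} lifts greedy guarantees to adaptive benchmarks in online welfare maximization. For objectives beyond submodular ones, see~\cite{GNS17,LLZ25,RS26}.

\section{The Probing Model}\label{sec:model}

We recall the model of~\cite{BSZ19}. We write $A+x$ for $A\cup\{x\}$ and $[n]$ for $\{1,\dots,n\}$.

\subsection{Valuations over Independent Elements}

Each element $e$ of a finite universe $V$ independently takes a \emph{type} $X_e\sim\calD_e$ from a finite set $T_e$. Let $T=\bigcup_e T_e$ and $\vX=(X_e)_{e\in V}$. Given $f:2^T\to\mathbb{R}_{\ge0}$, a set $S\subseteq V$ has value $f(\vX_S)$, where $\vX_S=\{X_e: e\in S\}$. In a \emph{Bernoulli} instance each element is either active or inactive, and inactive elements contribute nothing. We consider two classes of functions.
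\begin{itemize}
\item Let $f(x\mid A)=f(A+x)-f(A)$. The function $f$ is \emph{monotone submodular} if $0\le f(x\mid B)\le f(x\mid A)$ for all $A\subseteq B\subseteq T$ and $x\in T$.
\item Let $k\ge1$ be an integer. A nonempty downward-closed family $\calF\subseteq2^T$ is \emph{$k$-extendible}~\cite{Mes06} if, whenever $A\subseteq B\in\calF$ and $A+x\in\calF$, some $Z\subseteq B\setminus A$ with $|Z|\le k$ satisfies $(B\setminus Z)+x\in\calF$. For weights $w\ge0$, its \emph{weighted rank function} is $f(A)=\max\{\sum_{x\in B}w(x): B\subseteq A,\ B\in\calF\}$. The \emph{unweighted} case is $w\equiv1$.
\end{itemize}

\subsection{Strategies and Adaptivity Gaps}

Probing an element reveals its type. The feasible sequences of probes form a family $\calC$ that is closed under taking prefixes. A \emph{non-adaptive strategy} is one sequence in $\calC$. An \emph{adaptive strategy} is a decision tree $\T$ that picks each probe, or stops, based on the types seen so far, and whose root-leaf paths all lie in $\calC$. The value of a strategy is the expected value of the set it probes. The \emph{adaptivity gap} of a class of instances is the supremum, over the class, of the best adaptive value divided by the best non-adaptive value.

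\begin{defn}[Random walk strategy~\cite{GNS16}]
Let $\vX$ (the \emph{virtual} types) and $\vX'$ (the \emph{true} types) be independent and identically distributed. Let $S$ be the set that $\T$ probes when run on $\vX$, and put
\[
\adap(\T,f)=\E[f(\vX_S)],\qquad \alg(\T,f)=\E[f(\vX'_S)].
\]
\end{defn}

The first quantity is the value of $\T$. Since $S$ is independent of $\vX'$, the second is an average of values of non-adaptive strategies. So to bound the gap by $c$, it suffices to show $\adap(\T,f)\le c\cdot\alg(\T,f)$.

List the elements of $S$ as $e_1,\dots,e_\tau$, in the order in which $\T$ first probes them, and write $x_t=X_{e_t}$ and $y_t=X'_{e_t}$. Our upper bounds use only one fact about these sequences.

\begin{lemma}\label{lem:swap}
For every real-valued function $h$,
\[
\E\Big[\sum_{t=1}^{\tau}h(y_1,\dots,y_{t-1};\,x_t)\Big]=\E\Big[\sum_{t=1}^{\tau}h(y_1,\dots,y_{t-1};\,y_t)\Big].
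\]
\end{lemma}

\begin{proof}
Condition on $x_1,y_1,\dots,x_{t-1},y_{t-1}$. This determines whether $t\le\tau$ and, if so, the element $e_t$. It reveals only types of other elements, so $x_t$ and $y_t$ both have distribution $\calD_{e_t}$. Hence the $t$-th terms have equal expectations.
\end{proof}

\section{Adaptivity Gap for Monotone Submodular Functions}\label{sec:submod}

We prove the upper bound in \S\ref{sec:upper} and the lower bound in \S\ref{sec:lower}.

\submodMain*

\subsection{Upper Bound of $2$}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:submod}]
Let $Y_t=\{y_1,\dots,y_t\}$, so that $Y_\tau=\vX'_S$. Add $x_1,\dots,x_\tau$ to $Y_\tau$ one at a time. Each $x_t$ joins a superset of $Y_{t-1}$, so
\begin{equation}\label{eq:pointwise}
f(\vX_S)\ \le\ f(Y_\tau\cup\vX_S)\ \le\ f(Y_\tau)+\sum_{t=1}^\tau f(x_t\mid Y_{t-1}).
\end{equation}
By Lemma~\ref{lem:swap}, replacing $x_t$ with $y_t$ does not change the expectation of the sum. The sum then telescopes to $f(Y_\tau)-f(\emptyset)\le f(Y_\tau)$. Thus $\adap(\T,f)\le2\,\E[f(Y_\tau)]=2\cdot\alg(\T,f)$.
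\end{proof}

\subsection{Lower Bound of $2$}\label{sec:lower}

\paragraph{Example:}
There are $n$ colors and one element $e_A$ for each nonempty $A\subseteq[n]$. The type of $e_A$ is $(A,c)$, where the color $c$ is uniform in $A$. The function $f$ counts distinct colors. It is the rank function of a partition matroid, so it is monotone submodular. A sequence $e_{A_1},e_{A_2},\dots$ is feasible if $A_1=[n]$ and each later set arises from the previous one by deleting one color.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:submod}]
The adaptive strategy that always deletes the color it has just seen collects all $n$ colors.

A non-adaptive strategy may as well make $n$ probes, and by symmetry we may take $A_t=\{t,\dots,n\}$. Color $\ell$ lies only in $A_1,\dots,A_\ell$, so it is seen with probability
\begin{equation}\label{eq:product}
1-\Big(1-\frac1n\Big)\Big(1-\frac1{n-1}\Big)\cdots\Big(1-\frac1{n-\ell+1}\Big)=\frac{\ell}{n}.
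\end{equation}
The value is therefore $\sum_{\ell=1}^n\ell/n=(n+1)/2$, and the ratio $2n/(n+1)$ tends to $2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:submod}. The same product also gives a Bernoulli example. It borrows from~\cite{BSZ19} the idea of searching a column until the first success.

\paragraph{Bernoulli example:}
Take $b=n(n+1)$ columns of $n$ elements each. The $j$-th element of a column is active with probability $1/(n-j+1)$, and $f$ counts the columns in which an active element is found. We may make at most $b$ probes, and each column must be probed in order without skipping.

\paragraph{Analysis:}
By Eq.~\eqref{eq:product}, the position $L_i$ of the first active element in column $i$ is uniform on $[n]$. So $\ell$ non-adaptive probes in a column earn $\ell/n$, and every non-adaptive strategy has value at most $b/n=n+1$.

Adaptively, move to the next column at each success, until all $b$ probes are spent. If $N$ columns are entered, then $b\le L_1+\dots+L_N$ and we collect at least $N-1$. The event $N\ge i$ depends only on $L_1,\dots,L_{i-1}$, so
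\[
b\ \le\ \sum_{i=1}^b\Pr[N\ge i]\cdot\E[L_i]\ =\ \E[N]\cdot\frac{n+1}{2}.
\]
Hence $\E[N]\ge2n$, and the ratio is at least $(2n-1)/(n+1)$, which again tends to $2$.

\section{Adaptivity Gaps for Rank Functions of $k$-Extendible Systems}\label{sec:kext}

We treat the unweighted case in \S\ref{sec:unweighted}, weights in \S\ref{sec:weighted}, and lower bounds in \S\ref{sec:klower}.

\kMain*

Both upper bounds use a standard exchange property (cf.~\cite{Mes06,BSZ19}).

\begin{fact}\label{fact:exchange}
If $\calF$ is $k$-extendible and $B,G\in\calF$, then some $B'\subseteq B\setminus G$ satisfies $B'\cup G\in\calF$ and $|B\setminus B'|\le k|G|$.
\end{fact}

\begin{proof}
Start with $B'=B$ and $A=\emptyset$, and move the members $x$ of $G$ into $A$ one at a time, keeping $B'$ disjoint from $A$ and $B'\cup A\in\calF$. If $x\in B'$, delete it from $B'$. Otherwise, extendibility applied to $A\subseteq B'\cup A$ makes room for $x$ by deleting at most $k$ members of $B'$.
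\end{proof}

\subsection{Upper Bound of $k+1$ in the Unweighted Case}\label{sec:unweighted}

\begin{lemma}\label{lem:unweighted}
If $f$ is the unweighted rank function of a $k$-extendible system $\calF$, then $\adap(\T,f)\le(k+1)\cdot\alg(\T,f)$.
\end{lemma}

\begin{proof}
Run greedy on the true types, starting from $G_0=\emptyset$. Call a type $x$ \emph{addable at step $t$} if $x\notin G_{t-1}$ and $G_{t-1}+x\in\calF$. Let $G_t=G_{t-1}+y_t$ if $y_t$ is addable at step $t$, and $G_t=G_{t-1}$ otherwise. The final set $G=G_\tau$ satisfies $|G|\le f(\vX'_S)$.

Let $B\subseteq\vX_S$ attain $f(\vX_S)$, and take $B'$ from Fact~\ref{fact:exchange}. Every $x_t\in B'$ is addable at step $t$, because $x_t\notin G$ and $G_{t-1}+x_t\subseteq G\cup B'\in\calF$. This gives the analogue of Eq.~\eqref{eq:pointwise}:
\[
f(\vX_S)\ \le\ k|G|+|B'|\ \le\ k|G|+\sum_{t=1}^\tau\mathbf{1}[x_t\text{ is addable at step }t].
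\]
By Lemma~\ref{lem:swap}, we may replace $x_t$ with $y_t$ in expectation, and the sum becomes $|G|$. Thus $\adap(\T,f)\le(k+1)\,\E[|G|]\le(k+1)\cdot\alg(\T,f)$.
\end{proof}

\subsection{Adding Weights at a Loss of $2\ln(2k)$}\label{sec:weighted}

Let $f$ be a weighted rank function of $\calF$, and let $M>0$ bound all the weights. For $\theta>0$, the sets of $\calF$ that use only types of weight at least $\theta$ form a $k$-extendible system. Let $r_\theta$ be its unweighted rank function.

\begin{lemma}\label{lem:layers}
Every $A\subseteq T$ satisfies $f(A)\le\int_0^M r_\theta(A)\,d\theta\le2\ln(2k)\cdot f(A)$.
\end{lemma}

\begin{proof}
If $B$ attains $f(A)$, then $f(A)=\int_0^M|\{x\in B:w(x)\ge\theta\}|\,d\theta$. This gives the first inequality.

For the second, let $\varphi(\theta)$ be the weighted rank of $A$ when all weights are capped at $\theta$. Then $\varphi(\theta)\le f(A)$, and $\varphi(\theta)\le\theta|A|$ makes the integrals below finite. Let $B$ attain $\varphi(\frac{\theta}{2k})$, let $G$ attain $r_\theta(A)$, and take $B'$ from Fact~\ref{fact:exchange}. Passing from $B$ to $B'$ loses at most $k|G|$ types, each counted with weight at most $\frac{\theta}{2k}$. Raising the cap to $\theta$ and adding $G$ then gains at least $\theta|G|$. Hence
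\[
\varphi(\theta)-\varphi\big(\tfrac{\theta}{2k}\big)\ \ge\ \theta|G|-k|G|\cdot\tfrac{\theta}{2k}\ =\ \tfrac{\theta}{2}\cdot r_\theta(A).
\]
Divide by $\theta/2$, integrate, and rescale the variable in the subtracted term:
\[
\int_0^M r_\theta(A)\,d\theta\ \le\ 2\int_0^M\frac{\varphi(\theta)-\varphi(\frac{\theta}{2k})}{\theta}\,d\theta\ =\ 2\int_{M/(2k)}^M\frac{\varphi(\theta)}{\theta}\,d\theta\ \le\ 2\ln(2k)\cdot f(A).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:unweighted} and~\ref{lem:layers} together give the weighted upper bound of Theorem~\ref{thm:kext}:
\[
\adap(\T,f)\le\int_0^M\!\adap(\T,r_\theta)\,d\theta\le(k+1)\int_0^M\!\alg(\T,r_\theta)\,d\theta\le2(k+1)\ln(2k)\cdot\alg(\T,f).
\]

\subsection{Lower Bounds}\label{sec:klower}

Matroids are $1$-extendible, so \S\ref{sec:lower} settles $k=1$. For $k\ge2$ we modify the tree example of~\cite{BSZ19} to allow one more level.

\paragraph{Example:}
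Take a complete $m$-ary tree of depth $k+1$. The elements are its internal nodes, and the type of a node is a uniformly random edge to one of its children. A feasible sequence follows a downward path from the root. The family $\calF$ consists of all subsets of root-leaf paths and all pairs of edges of equal depth. Let $f$ be its unweighted rank function.

\paragraph{Analysis:}
We first check that $\calF$ is $k$-extendible. Given $A\subseteq B\in\calF$ with $A+x\in\calF$, the choice $Z=B\setminus A$ works unless it has $k+1\ge3$ members. In that case $A=\emptyset$ and $B$ is a whole root-leaf path. We then keep the edge of $B$ at the depth of $x$ and delete the other $k$.

An adaptive strategy gets $k+1$ by following the edges it reveals. A non-adaptive strategy may as well probe all internal nodes of some root-leaf path $P$. It reveals one edge at each depth, so any set of revealed edges in $\calF$ lies on a single root-leaf path. All revealed edges start on $P$, and a path that leaves $P$ never returns, so at most one edge of such a set is outside $P$. In expectation $(k+1)/m$ revealed edges lie in $P$, so the value is at most $1+(k+1)/m$. Letting $m\to\infty$ gives the lower bound of $k+1$ and completes the proof of Theorem~\ref{thm:kext}. \qed

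\paragraph{Bernoulli example:}
For completeness, we recall how~\cite{BSZ19} obtain $k$ with Bernoulli variables. Use depth $k$, and let $\calF$ consist only of the subsets of root-leaf paths. It is $k$-extendible because its sets have size at most $k$. The elements are now the edges, each active with probability $m^{-1/2}$, and all probed edges must start on one root-leaf path. Probing all edges out of the current node, and descending along an active one when possible, earns $k-o(1)$ as $m\to\infty$. By the argument above, a non-adaptive strategy earns at most $1+km^{-1/2}$.

\end{document}
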